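\documentclass{amsart}
\usepackage{mathtools,amssymb}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\typ}{\mathrm{typ}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\od}{\mathrm{o}}
\newcommand{\ev}{\mathrm{e}}
\newcommand{\br}[3]{\langle #1\mid #2\mid #3\rangle}

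\title{Horn's problem for symmetric, Hermitian and alternating forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a discrete valuation ring, we ask which invariant factors $g^*Ag$ can have when those of the form $A$ and of the matrix $g$ are given. For alternating forms, Horn inequalities give the exact answer. For symmetric and Hermitian forms they give it up to a saturation factor of $2$, which is optimal. We also prove a saturation theorem for every complex symmetric variety.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main results}
Let $\OO$ be a discrete valuation ring with uniformizer $\varpi$, fraction field $F$ and residue field $\kappa$. The \emph{type} of $g\in\GL_n(F)$ is the element $\lambda$ of
\[
P_n\coloneqq\{\lambda\in\Z^n\colon\lambda_1\ge\cdots\ge\lambda_n\}
\]
for which $g\in\GL_n(\OO)\varpi^\lambda\GL_n(\OO)$. The possible types of a product of matrices of given types are known. They are governed by Littlewood--Richardson coefficients, by Hall, Green and Klein \cite{Klein}, and hence by Horn's inequalities, by Klyachko \cite{Kly1} and Knutson--Tao \cite{KT}. Kapovich--Leeb--Millson \cite{KLM} extended the description by inequalities to reductive groups, up to a saturation factor.

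We consider the same problem for congruence of forms, in three cases.
\begin{description}
\item[Case (A)] Alternating matrices, over any $\OO$.
\item[Case (S)] Symmetric matrices, where $\operatorname{char}\kappa\ne2$ and $\kappa\ne\mathbb F_3$.
\item[Case (H)] Hermitian matrices for an involution $x\mapsto\bar x$ of $\OO$ which fixes $\varpi$ and is nontrivial on $\kappa$.
\end{description}
In the first two cases put $\bar x=x$, and in all cases put $g^*=\bar g^{\,\intercal}$. We say that $(\lambda,\mu,\nu)$ \emph{occurs} if there are a form $A$ of type $\lambda$ and a matrix $g$ of type $\mu$ such that $g^*Ag$ has type $\nu$.

Over a $p$-adic field, this asks for the support of the structure constants of the Hecke module of forms. In cases (A) and (H) these constants can be written in terms of Hall--Littlewood polynomials, by Hironaka--Sato \cite{HS} and Hironaka \cite{Hir}; see Shen--Van Peski \cite{SVP}. For odd $p$, Corato-Zanarella \cite{CZ} presents all three modules by straightening relations. These descriptions involve cancellation, and to our knowledge the support had not been determined in any of the three cases.

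Write $[f:s_\nu]$ for the coefficient of the Schur polynomial $s_\nu$ in a symmetric Laurent polynomial $f$, and set
\[
c(\lambda,\mu,\nu)\coloneqq[s_\mu^2\,s_\lambda:s_\nu],\qquad
d(\lambda,\mu,\nu)\coloneqq[s_\mu(x_1^2,\ldots,x_n^2)\,s_\lambda:s_\nu].
\]
Thus $c(\lambda,\mu,\nu)\neq0$ says that some product of three unrelated matrices of types $\mu,\lambda,\mu$ has type $\nu$. This condition is an explicit system of Horn inequalities, recalled in Theorem \ref{Horn}. An alternating matrix of size $2n$ has a type of the form $\lambda^\sharp\coloneqq(\lambda_1,\lambda_1,\ldots,\lambda_n,\lambda_n)$.

\begin{maintheorem}\label{ThmA}
\leavevmode
\begin{enumerate}
\item In case (A), the triple $(\lambda^\sharp,\mu,\nu^\sharp)$ occurs if and only if $c(\lambda^\sharp,\mu,\nu^\sharp)\ne0$.
\item In cases (S) and (H), the set of triples that occur depends neither on the case nor on $\OO$, and
\[
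d(\lambda,\mu,\nu)\ne0\implies(\lambda,\mu,\nu)\text{ occurs}\implies c(\lambda,\mu,\nu)\ne0.
\]
If the entries of $\lambda$ and $\nu$ are even, these three conditions are equivalent.
\item In cases (S) and (H), we have $c(\lambda,\mu,\nu)\ne0$ if and only if $(2\lambda,2\mu,2\nu)$ occurs. Already for $n=2$, no odd integer can replace $2$.
\end{enumerate}
\end{maintheorem}

When $\lambda$ or $\nu$ has odd entries in cases (S) and (H), we do not give an exact answer by inequalities, and by (3) no homogeneous linear system can give one. Theorem \ref{gallery} provides an exact combinatorial criterion which covers these triples too. In Section \ref{applications} we apply Theorem \ref{ThmA} to isotropic subgroups of finite abelian groups and to invariant isotropic subspaces of nilpotent Hamiltonian matrices.

Saturation is not special to forms. Let $G$ be a connected complex reductive group with an involution $\theta$. It acts on the symmetric variety $X\coloneqq\{g\theta(g)^{-1}\}\simeq G/G^\theta$ by $g\cdot x=gx\theta(g)^{-1}$. Let $U$ be a $\theta$-stable maximal compact subgroup and $\mathfrak p\coloneqq i\operatorname{Lie}U$. Choose $\mathfrak a$ maximal abelian in $\mathfrak p^{-\theta}$, then $\mathfrak t\supseteq\mathfrak a$ maximal abelian in $\mathfrak p$, and a closed Weyl chamber $\mathfrak t^+$ which contains a nonempty open subset of $\mathfrak a$. The Cartan decomposition attaches to each element of $G(\CC((t)))$ a \emph{type}, which is a cocharacter in $\mathfrak t^+$. We say that $(\lambda,\mu,\nu)$ \emph{occurs for $X$} if there are $x\in X(\CC((t)))$ of type $\lambda$ and $g\in G(\CC((t)))$ of type $\mu$ such that $g\cdot x$ has type $\nu$. Write $O_\lambda\coloneqq\Ad(U)\lambda$.

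\begin{maintheorem}\label{ThmB}
There is an integer $k\geq1$, depending only on $(G,\theta)$, such that for all cocharacters $\lambda,\nu\in\mathfrak a\cap\mathfrak t^+$ and $\mu\in\mathfrak t^+$ the following are equivalent:
\begin{enumerate}
\item some positive multiple of $(\lambda,\mu,\nu)$ occurs for $X$;
\item $(k\lambda,k\mu,k\nu)$ occurs for $X$;
\item $\nu\in O_\mu+O_\lambda+O_{-\theta\mu}$.
\end{enumerate}
\end{maintheorem}

Condition (3) is a finite system of linear inequalities given by Schubert calculus \cite{BS,KLM}. Unlike in Theorem \ref{ThmA}, we do not determine the best $k$.

\subsection{Strategy and structure of the paper}
The main point is to produce a form from the hypothesis $c(\lambda,\mu,\nu)\neq0$ when $\lambda$ and $\nu$ are even. This takes three steps.

In Section \ref{SchurSection} we show that $c\ne0$ implies $d\neq0$ for such triples. We do so by applying the easy opposite implication to the sets which index Horn's inequalities. This device is due to Fomin--Fulton--Li--Poon \cite{FFLP}, who used it for eigenvalue problems. In Section \ref{ChainSection} we show that occurrence does not depend on $\OO$, so that we may work with Hermitian forms over a $p$-adic field with $p$ large. In Section \ref{StraighteningSection} we let $p\to\infty$ in the straightening relations of \cite{CZ}. They become the straightening rules for Schur polynomials, and $d$ appears as the leading coefficient of the lattice count.

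Section \ref{GeneralSection} is independent of the others. There we prove Theorem \ref{ThmB} by deforming a solution of an additive problem to one over $\CC$, and then to one over $\CC((t))$.

\subsection{Notations}
We write $[n]=\{1,\ldots,n\}$. For $\lambda\in P_n$ and $I\subseteq[n]$ we put $\lambda_I\coloneqq\sum_{i\in I}\lambda_i$ and $|\lambda|\coloneqq\lambda_{[n]}$, as well as
\[
\lambda^\od\coloneqq(\lambda_1,\lambda_3,\ldots),\qquad\lambda^\ev\coloneqq(\lambda_2,\lambda_4,\ldots).
\]
To a set $I=\{i_1<\cdots<i_r\}$ of positive integers we attach the partition $\pi(I)\coloneqq(i_r-r,\ldots,i_1-1)\in P_r$. Littlewood--Richardson coefficients are denoted by $c^\gamma_{\alpha\beta}$.

In cases (S) and (H) we fix $\eta\in\OO$ with $\eta+\bar\eta=1$. It exists because $x\mapsto x+\bar x$ is nonzero on $\kappa$.

\section{Combinatorics of Schur polynomials}\label{SchurSection}
A tuple $(I_1,\ldots,I_m;K)$ of $r$-element sets of positive integers is a \emph{Horn tuple} if $[s_{\pi(I_1)}\cdots s_{\pi(I_m)}:s_{\pi(K)}]\neq0$. We use the following result of \cite{Klein,Kly1,KT}; see the survey \cite{Ful}.

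\begin{theorem}\label{Horn}
For $\alpha^1,\ldots,\alpha^m,\gamma\in P_n$, the following are equivalent:
\begin{enumerate}
\item some product of elements of $\GL_n(F)$ of types $\alpha^1,\ldots,\alpha^m$ has type $\gamma$;
\item $[s_{\alpha^1}\cdots s_{\alpha^m}:s_\gamma]\ne0$;
\item $|\gamma|=\sum_j|\alpha^j|$, and $\gamma_K\le\sum_j\alpha^j_{I_j}$ for every Horn tuple of subsets of $[n]$.
\end{enumerate}
\end{theorem}

If $V$ is the representation with character $s_\mu$, then $s_\mu^2$ and $s_\mu(x^2)$ are the sum and the difference of the characters of $\mathrm{Sym}^2V$ and $\bigwedge^2V$. Therefore
\begin{equation}\label{easy}
|d(\lambda,\mu,\nu)|\le c(\lambda,\mu,\nu).
\end{equation}

\begin{definition}
For a set $E=\{e_1>\cdots>e_r\}$ of integers, let $x^E\coloneqq\prod_i x_i^{e_i}$ and $a_E(x)\coloneqq\det(x_i^{e_j})$. Let $f$ be a symmetric Laurent polynomial in $r$ variables.
\begin{enumerate}
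\item If $|E|=|E'|=r$, then $\br{E}{f}{E'}$ is the coefficient of $x^{E'}$ in $f(x)a_E(x)$.
\item If $|E_i|=|E_i'|$ and $|E_1|+|E_2|=r$, then $\br{E_1,E_2}{f}{E_1',E_2'}$ is the coefficient of $y^{E_1'}z^{E_2'}$ in $f(y,z)a_{E_1}(y)a_{E_2}(z)$.
\end{enumerate}
\end{definition}

These numbers do not change when a set and its primed partner are translated by the same integer. With $E(\lambda)\coloneqq\{\lambda_i-i\}$, we have $[fs_\lambda:s_\nu]=\br{E(\lambda)}{f}{E(\nu)}$. In particular $[fs_{\pi(L)}:s_{\pi(K)}]=\br{L}{f}{K}$.

\begin{lemma}\label{blocks}
Up to sign, $\br{E_1,E_2}{f}{E_1',E_2'}$ is equal to
\begin{enumerate}
\item $\br{(2E_1-1)\cup2E_2}{f(x^2)}{(2E_1'-1)\cup2E_2'}$;
\item $\br{E_1\cup E_2}{f}{E_1'\cup E_2'}$, provided that both unions are disjoint and that no exponent in $f$ has the form $e'-e$ with $e'\in E_1'$ and $e\in E_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Split the variables into two groups, according to whether their exponent in the required monomial comes from $E_1'$ or from $E_2'$. Take the Laplace expansion of the determinant along the first group. Only the term in which this group receives the exponents coming from $E_1$ can contribute. In (1) this is forced by parity, and in (2) by the hypothesis.
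\end{proof}

Part (1) is Littlewood's rule for $s_\mu(x^2)s_\lambda$ in terms of $2$-quotients.

\begin{theorem}\label{even}
If $\lambda,\nu\in P_n$ have even entries and $c(\lambda,\mu,\nu)\ne0$, then $d(\lambda,\mu,\nu)\ne0$.
\end{theorem}
\begin{proof}
Write $\lambda=2a$ and $\nu=2b$. We have $E(\lambda)=(2E(a^\od)+1)\cup2E(a^\ev)$, and likewise for $\nu$. By Lemma \ref{blocks}(1),
\begin{equation}\label{twoblocks}
d(\lambda,\mu,\nu)=\pm\br{E(a^\od),E(a^\ev)}{s_\mu}{E(b^\od),E(b^\ev)}.
\end{equation}
For a large integer $N$, let $\alpha=(a^\od+N,a^\ev)$ and $\beta=(b^\od+N,b^\ev)$, where $N$ is added to each of the first $m\coloneqq\lceil n/2\rceil$ entries. By Lemma \ref{blocks}(2), we have $d(\lambda,\mu,\nu)=\pm[s_\mu s_\alpha:s_\beta]$. As $|\beta|=|\alpha|+|\mu|$, Theorem \ref{Horn} reduces us to proving
\begin{equation}\label{goal}
\beta_K\le\alpha_L+\mu_I
\end{equation}
for each Horn triple $(I,L;K)$ in $[n]$.

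Write $K=K_1\cup(m+K_2)$ with $K_1=K\cap[m]$ and $K_2\subseteq[n-m]$, and similarly for $L$. Since $\pi(L)\subseteq\pi(K)$, we have $|K_1|\le|L_1|$. If this inequality is strict, then \eqref{goal} holds because $N$ is large.

Otherwise, consider the subsets $K'=(2K_1-1)\cup2K_2$ and $L'=(2L_1-1)\cup2L_2$ of $[n]$. The exponents in $s_{\pi(I)}$ are nonnegative, so both parts of Lemma \ref{blocks} apply and give
\[
0\ne\br{L}{s_{\pi(I)}}{K}=\pm\br{L_1,L_2}{s_{\pi(I)}}{K_1,K_2}=\pm d(\pi(L'),\pi(I),\pi(K')).
\]
By \eqref{easy}, $(I,L',I;K')$ is a Horn tuple. The hypothesis and Theorem \ref{Horn} now give $\nu_{K'}\le\lambda_{L'}+2\mu_I$. Dividing by $2$ and adding $N|K_1|$ to both sides, we obtain \eqref{goal}.
\end{proof}

The next statement is the counterpart for alternating forms. Its case $\lambda=0$ is essentially contained in \cite{FFLP}, from which the first step of the proof is taken.

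\begin{proposition}\label{doubled}
Let $\lambda,\nu\in P_n$ and $\mu\in P_{2n}$. If $c(\lambda^\sharp,\mu,\nu^\sharp)\ne0$, then $[s_{\mu^\od}s_\lambda s_{\mu^\ev}:s_\nu]\ne0$.
\end{proposition}
\begin{proof}
For $r$-element sets put $I*J\coloneqq(2I-1)\cup2J$ and $I^\sharp\coloneqq I*I$. Lemma \ref{blocks}(1) with $E_1=E_2=[r]$ gives $d(0,\gamma,\pi(I*J))=\pm c^\gamma_{\pi(I)\pi(J)}$ for every partition $\gamma$ with at most $2r$ parts. Using this and \eqref{easy} twice, we find
\[
c^{\pi(M)}_{\pi(I)\pi(J)}\le c^{\pi(I*J)}_{\pi(M)\pi(M)}\le c^{\pi(M^\sharp)}_{\pi(I*J)\pi(I*J)}.
\]

Let $(I,L,J;K)$ be a Horn tuple in $[n]$. Choose $M$ such that $(I,J;M)$ and $(M,L;K)$ are Horn triples. By the above, $(I*J,I*J;M^\sharp)$ is a Horn triple. So is $(M^\sharp,L^\sharp;K^\sharp)$. Indeed $\pi(M^\sharp)=(2\pi(M))^\sharp$, and the nonvanishing of a Littlewood--Richardson coefficient is preserved when the three partitions are doubled or conjugated.

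Hence $(I*J,L^\sharp,I*J;K^\sharp)$ is a Horn tuple in $[2n]$. Its inequality reads $2\nu_K\le2\lambda_L+2\mu^\od_I+2\mu^\ev_J$. We also have $|\nu|=|\lambda|+|\mu|$, so we conclude by Theorem \ref{Horn}.
\end{proof}

\section{Lattice chains}\label{ChainSection}
In this section we are in case (S) or (H). We assume $n\ge2$, since for $n=1$ a triple occurs exactly when $\nu=\lambda+2\mu$. Let $V=F^n$ carry a nondegenerate form $\langle\cdot,\cdot\rangle$, linear in the second variable.

The type of a lattice is the type of its Gram matrix. A lattice $L$ is in \emph{position $\mu$} to $\Lambda$ if $\Lambda$ has a basis $(e_i)$ such that $(\varpi^{\mu_i}e_i)$ is a basis of $L$. So $(\lambda,\mu,\nu)$ occurs exactly when, for some form, a lattice of type $\nu$ is in position $\mu$ to a lattice of type $\lambda$.

\begin{definition}
A \emph{frame} is a sequence $(e_j)_{j\in\Z}$ in $V$ such that $e_{j+n}=\varpi e_j$ and $e_1,\ldots,e_n$ is a basis. Its \emph{chain} is the sequence of lattices $\Lambda_j=\sum_{l\ge j}\OO e_l$. Two chains are \emph{$i$-adjacent} if they are distinct and agree at all indices $j\not\equiv i+1\pmod n$. We denote by $\sigma_i$ the permutation of $\Z$ which exchanges $i+an$ and $i+1+an$ for all $a\in\Z$, and by $\rho$ the shift $j\mapsto j+1$.
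\end{definition}

Given $\mu$, consider the permutation $j\mapsto j+n\mu_j$, where the index of $\mu$ is read modulo $n$. Fix a reduced expression $\sigma_{i_1}\cdots\sigma_{i_l}\rho^{|\mu|}$ for it. We need two standard consequences of the Bruhat decomposition for the affine building of $\GL_n(F)$; see \cite{Gar}.
\begin{enumerate}
\item[(B1)] $L$ is in position $\mu$ to $\Lambda$ if and only if there are chains $C_0,\ldots,C_l$, with $C_{j-1}$ and $C_j$ being $i_j$-adjacent, such that $\Lambda$ has index $1$ in $C_0$ and $L$ has index $1+|\mu|$ in $C_l$.
\item[(B2)] Two chains $C,C'$ determine a unique bijection $w=\pos(C,C')$ of $\Z$, with $w(j+n)=w(j)-n$, for which they have frames $e,e'$ such that $\langle e_j,e'_{w(j)}\rangle\in\OO^\times$ and $\langle e_j,e'_{j'}\rangle=0$ whenever $j'\not\equiv w(j)\pmod n$. If $C''$ is $i$-adjacent to $C$, then $\pos(C'',C')\in\{w,w\sigma_i\}$, and it equals $w\sigma_i$ if $w(i)>w(i+1)$.
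\end{enumerate}
In (B2), $w$ is the relative position of $C$ and the dual chain of $C'$. Clearly $\pos(C',C)=\pos(C,C')^{-1}$. Hence $\pos(C)\coloneqq\pos(C,C)$ lies in the set $\mathcal I$ of involutions $w$ of $\Z$ with $w(j+n)=w(j)-n$. The matrix pairing $e_j,\ldots,e_{j+n-1}$ with $e'_j,\ldots,e'_{j+n-1}$ is monomial, with valuations prescribed by $w$. So the type of the $j$-th lattice of $C$ depends only on $w=\pos(C)$, and we denote it by $\typ_j(w)$.

The following moves are an affine form of those of Richardson--Springer \cite{RS}.

\begin{definition}
Let $w,w'\in\mathcal I$ and $\sigma=\sigma_i$. We write $w\to_iw'$ in each of these situations:
\begin{enumerate}
\item[(a)] $\sigma w\ne w\sigma$ and $w'=\sigma w\sigma$;
\item[(b)] $\sigma w\ne w\sigma$, $w(i)<w(i+1)$ and $w'=w$;
\item[(c)] $\sigma w=w\sigma$ and $w'\in\{w,\sigma w\}$.
\end{enumerate}
\end{definition}
Note that $\sigma w=w\sigma$ if and only if $w$ maps $\{i,i+1\}$ to a translate of itself by a multiple of $n$.

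\begin{lemma}\label{necessary}
If $C$ and $C'$ are $i$-adjacent, then $\pos(C)\to_i\pos(C')$.
\end{lemma}
\begin{proof}
Let $w=\pos(C)$. Applying (B2) in each variable gives $\pos(C')\in\{w,\sigma w,w\sigma,\sigma w\sigma\}$, and $\pos(C')\in\{\sigma w,\sigma w\sigma\}$ if $w(i)>w(i+1)$. If $\sigma w\ne w\sigma$, then neither $\sigma w$ nor $w\sigma$ is an involution.
\end{proof}

The converse can fail for a given chain, because a plane over $\kappa$ need not be isotropic. We avoid this by working with a class of chains which can be preserved by all moves.

\begin{definition}
Let $w\in\mathcal I$ and $m\in\{0,1\}$. An integer $j$ is \emph{$m$-marked} if $w(j)=j+mn$. A frame is \emph{split of position $w$} if
\begin{enumerate}
\item $\langle e_j,e_{w(j)}\rangle=\pm1$ for all $j$, and $\langle e_j,e_{j'}\rangle=0$ whenever $j'\not\equiv w(j)\pmod n$;
\item for each $m\in\{0,1\}$, the signs at the $m$-marked integers, taken in increasing order, are $+,-,+,-,\ldots$.
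\end{enumerate}
A chain is \emph{split} if it has a split frame.
\end{definition}

Each class modulo $n$ that is stable under $w$ contains exactly one marked integer. It follows that each $w\in\mathcal I$ is the position of a split chain for some form, since the conditions above can be used to define the form.

\begin{lemma}\label{sufficient}
If $C$ is split and $\pos(C)\to_iw'$, then $C$ is $i$-adjacent to a split chain of position $w'$.
\end{lemma}
\begin{proof}
Let $e$ be a split frame of $C=(\Lambda_j)$, of position $w$.

(a) The frame $(e_{\sigma(j)})$ has position $\sigma w\sigma$, and its chain is $i$-adjacent to $C$. The permutation $\sigma$ preserves the order of the $m$-marked integers: if it exchanged two of them, it would commute with $w$. So this frame is split.

(b) Let $N$ be the linear map which sends $e_{i+1}$ to $e_i$ and kills $e_j$ for $j\not\equiv i+1$. Its adjoint $N^\dagger$ sends $e_{w(i)}$ to $\pm e_{w(i+1)}$ and kills $e_j$ for $j\not\equiv w(i)$. As $w(i)<w(i+1)$, both maps preserve the lattices $\Lambda_j$ with $j\not\equiv i+1$. As $\sigma w\ne w\sigma$, the map $N^\dagger$ is zero on the successive quotients of these lattices. Hence $Z\coloneqq N-N^\dagger$ is nilpotent on these quotients, and
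\[
u\coloneqq(1+\bar\eta Z)(1-\eta Z)^{-1}
\]
is an automorphism of each $\Lambda_j$ with $j\not\equiv i+1$. It is an isometry because $Z^\dagger=-Z$. On $\Lambda_i/\Lambda_{i+2}$ it acts as $1+N$, so it moves $\Lambda_{i+1}$. We take the chain $uC$.

(c) After translating $i$ by a multiple of $n$, we have $w\{i,i+1\}=\{i,i+1\}+mn$ with $m\in\{0,1\}$. The lattice $\Pi=\OO e_i+\OO e_{i+1}$ is orthogonal to all $e_j$ with $j\not\equiv i,i+1$. Since $e$ is split, the Gram matrix of $\varpi^m\langle\cdot,\cdot\rangle$ on $\Pi$ is one of
\[
\pm\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\pm\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
These four matrices are congruent over $\OO$. Indeed, if $x,y$ are isotropic with pairing $1$, then $x+\eta y$ and $x-\bar\eta y$ form an orthogonal basis with norms $1$ and $-1$.

The marked integers of $w'$ are those of $w$, with the two consecutive integers $i,i+1$ possibly inserted or deleted. This does not change the signs required at the other marked integers. So we obtain a split frame of position $w'$ by replacing $e_i,e_{i+1}$ with a basis $e_i',e_{i+1}'$ of $\Pi$ whose Gram matrix is a suitable one of the four.

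Its chain is $i$-adjacent to $C$ as long as $e'_{i+1}$ and $e_{i+1}$ span different lines in $\Pi/\varpi\Pi$. We can arrange this by applying an isometry of $\Pi$, because no line is fixed by all isometries. To see the latter, take a basis $x,y$ as above. In case (S) consider $(x,y)\mapsto(ax,a^{-1}y)$ for a unit $a$ with $a^2\not\equiv1$, which exists since $\#\kappa>3$. In case (H) consider $(x,y)\mapsto(x+by,y)$ for a unit $b=-\bar b$. This isometry fixes no line other than those of $x$ and $y$, and these two are exchanged by the isometry $x\leftrightarrow y$.
\end{proof}

\begin{theorem}\label{gallery}
The triple $(\lambda,\mu,\nu)$ occurs if and only if there is a sequence
\[
w_0\to_{i_1}w_1\to_{i_2}\cdots\to_{i_l}w_l
\]
in $\mathcal I$ with $\typ_1(w_0)=\lambda$ and $\typ_{1+|\mu|}(w_l)=\nu$. In particular, occurrence depends neither on $\OO$ nor on whether we are in case (S) or (H).
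\end{theorem}
\begin{proof}
If the triple occurs, apply (B1) and Lemma \ref{necessary}. Conversely, start from a split chain of position $w_0$, apply Lemma \ref{sufficient} $l$ times, and use (B1).
\end{proof}

\section{Leading terms of lattice counts}\label{StraighteningSection}
\subsection{Straightening as \texorpdfstring{$p\to\infty$}{p tends to infinity}}
In this subsection $p$ is an odd prime, $F$ is the unramified quadratic extension of $\Q_p$, $q=p^2$, and we are in case (H). The type of a Hermitian lattice then determines it up to isometry. The Hecke operator $T_\mu$ acts on $\Q[P_n]$ by
\[
T_\mu(\lambda)=\sum_L(\typ L),
\]
where $L$ runs through the lattices in position $\mu$ to a fixed lattice of type $\lambda$. For $\varepsilon\in\{0,1\}^n$, let $\inv(\varepsilon)$ be the number of pairs $i<j$ with $\varepsilon_i>\varepsilon_j$.

\begin{theorem}[{Corato-Zanarella \cite[\S4]{CZ}}]\label{straightening}
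The space $\Q[P_n]$ maps isomorphically onto the quotient of $\Q[\Z^n]$ by the following relations, imposed in any two adjacent coordinates and for all $a<b$:
\[
(a,a+1)=(a+1,a),\qquad(a,b)-(a+1,b-1)=(-p)^{b-a-1}\bigl((b,a)-(b-1,a+1)\bigr).
\]
In this quotient, the operator $T_k\coloneqq T_{(1^k,0^{n-k})}$ is given by $T_k(\lambda)=\sum_\varepsilon q^{\inv(\varepsilon)}(\lambda+2\varepsilon)$, where $\varepsilon\in\{0,1\}^n$ and $|\varepsilon|=k$.
\end{theorem}

\begin{proposition}\label{leading}
If $d(\lambda,\mu,\nu)\ne0$, then $(\lambda,\mu,\nu)$ occurs for all sufficiently large $p$.
\end{proposition}
\begin{proof}
Adding a constant to the entries of $\mu$, and twice that constant to those of $\nu$, we may assume that $\mu$ is a partition. Put $\tau=-1/p$ and $h(e)=\sum_i(i-1)e_i$, and rescale the generators as $\{e\}\coloneqq\tau^{h(e)}(e)$. The relations become
\[
\{a,a+1\}=\tau\{a+1,a\},\qquad\{a,b\}=\tau\{b,a\}+\tau\{a+1,b-1\}-\{b-1,a+1\}\quad(b\ge a+2).
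\]
In each rule, the terms on the right are lexicographically larger than the term on the left, and their entries stay in the same interval. So straightening in a fixed order terminates. It writes $\{e\}$ in the basis $(\{\gamma\})_{\gamma\in P_n}$, with coefficients given by polynomials in $\Z[\tau]$ that do not depend on $p$.

At $\tau=0$ the rules read $\{a,a+1\}=0$ and $\{a,b\}=-\{b-1,a+1\}$. These are satisfied by $s_e\coloneqq\det(x_i^{e_j+n-j})/\det(x_i^{n-j})$. Hence the constant term of the coefficient of $\{\gamma\}$ in $\{e\}$ is $[s_e:s_\gamma]$.

If $|\varepsilon|=k$, then $\inv(\varepsilon)+h(\varepsilon)=(n-1)k-\binom k2$. Therefore $D_k\coloneqq q^{\binom k2-(n-1)k}T_k$ satisfies
\[
D_k\{\lambda\}=\sum_{|\varepsilon|=k}\{\lambda+2\varepsilon\}.
\]
The matrix of $D_k$ thus has entries in $\Z[\tau]$. At $\tau=0$ it is the matrix, in the Schur basis, of multiplication by the elementary symmetric polynomial $e_k(x^2)$.

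By \cite[Chapter V, \S2]{Mac}, the Hecke algebra is identified with symmetric Laurent polynomials through $T_\mu\mapsto q^{-h(\mu)}P_\mu(x;q^{-1})$, where $P_\mu(x;t)$ is the Hall--Littlewood polynomial. Write $P_\mu(x;t)=Q(e_1,\ldots,e_n;t)$, where $Q$ is an integer polynomial. By homogeneity,
\[
T_\mu=q^{(n-1)|\mu|-h(\mu)}\,Q(D_1,\ldots,D_n;\tau^2).
\]
So the coefficient of $(\nu)$ in $T_\mu(\lambda)$ is, up to sign, a power of $p$ times $f(-1/p)$, for a polynomial $f$ independent of $p$. Since $P_\mu(x;0)=s_\mu(x)$, we have $f(0)=d(\lambda,\mu,\nu)\ne0$. Hence $f(-1/p)\neq0$ for large $p$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmA}}
We return to a general $\OO$, and begin with the example which shows that the factor $2$ is needed.

\begin{example}\label{odd}
Let $\lambda=(2,0)$, $\mu=(1,0)$ and $\nu=(3,1)$, so that $c(\lambda,\mu,\nu)=2$. For odd $k$, the triple $(k\lambda,k\mu,k\nu)$ does not occur in case (S) or (H).

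Indeed, a lattice $\Lambda$ of type $(2k,0)$ has an orthogonal basis with norms $u$ and $u'\varpi^{2k}$, where $u,u'$ are units. A lattice in position $(k,0)$ to it is $L=\OO x+\varpi^k\Lambda$ with $x=(x_1,x_2)\in\Lambda$. For $L$ to have type $(3k,k)$, the least valuation in $\langle L,L\rangle$ must be $k$. If $x_1$ is a unit, this least valuation is $0$. Otherwise $\langle L,\varpi^k\Lambda\rangle\subseteq\varpi^{k+1}\OO$, while the valuation of $\langle x,x\rangle$ is even or at least $2k$.
\end{example}

\begin{proof}[Proof of Theorem \ref{ThmA}]
In all three cases, a triple which occurs has $c\ne0$, by Theorem \ref{Horn} applied to the product $g^*Ag$.

(1) Suppose $c(\lambda^\sharp,\mu,\nu^\sharp)\ne0$. By Proposition \ref{doubled} and Theorem \ref{Horn}, there are $g_1,B,g_2\in\GL_n(F)$ of types $\mu^\od,\lambda,\mu^\ev$ such that $g_1^\intercal Bg_2$ has type $\nu$. Take
\[
A=\begin{pmatrix}0&B\\-B^\intercal&0\end{pmatrix},\qquad g=\begin{pmatrix}g_1&0\\0&g_2\end{pmatrix}.
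\]

(2) The independence statement is Theorem \ref{gallery}. Together with Proposition \ref{leading}, it shows that $d\ne0$ implies occurrence over every $\OO$. For even $\lambda$ and $\nu$, Theorem \ref{even} closes the circle of implications.

(3) By Theorem \ref{Horn}, we have $c(\lambda,\mu,\nu)\ne0$ if and only if $c(2\lambda,2\mu,2\nu)\ne0$. Now apply (2) and Example \ref{odd}.
\end{proof}

\subsection{Isotropic subgroups and subspaces}\label{applications}
Here $\lambda,\mu,\nu$ are partitions, padded with zeros to sufficiently large lengths.

\begin{corollary}
Let $p$ be a prime.
\begin{enumerate}
\item A finite abelian $p$-group of type $\nu^\sharp$ with a perfect alternating pairing has an isotropic subgroup $W$ of type $\mu$, with $W^\perp/W$ of type $\lambda^\sharp$, if and only if $c(\lambda^\sharp,\mu,\nu^\sharp)\ne0$.
\item Let $p\ge5$, and let $\lambda,\nu$ have even parts. A finite abelian $p$-group of type $\nu$ has a perfect symmetric pairing and an isotropic subgroup $W$ of type $\mu$, with $W^\perp/W$ of type $\lambda$, if and only if $c(\lambda,\mu,\nu)\ne0$.
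\end{enumerate}
\end{corollary}
\begin{proof}
The pairing is an orthogonal sum of hyperbolic planes in (1), where it is therefore unique, and of cyclic pairings in (2). So it is the pairing on $L^\vee/L$ for an integral $\Z_p$-lattice $L$, whose rank we may enlarge by unimodular summands. The isotropic subgroups are the $W=\Lambda/L$ for integral lattices $\Lambda\supseteq L$, and $W^\perp/W=\Lambda^\vee/\Lambda$. Now apply Theorem \ref{ThmA}.
\end{proof}

\begin{corollary}
Let $\lambda,\nu$ have even parts, and let $N\in\mathfrak{sp}_{|\nu|}(\CC)$ be nilpotent of Jordan type $\nu$. There is an $N$-stable isotropic subspace $W$ such that $N$ has Jordan type $\mu$ on $W$ and $\lambda$ on $W^\perp/W$ if and only if $c(\lambda,\mu,\nu)\ne0$.
\end{corollary}
\begin{proof}
The filtration by $W$ and $W^\perp$ has quotients of types $\mu,\lambda,\mu$, so the condition is necessary by \cite{Klein}. For the converse, write $\lambda=2a$ and $\nu=2b$. By Theorem \ref{even} and \eqref{twoblocks},
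\[
\sum_{\alpha,\beta}c^\mu_{\alpha\beta}\,c^{b^\od}_{\alpha a^\od}\,c^{b^\ev}_{\beta a^\ev}\ne0.
\]
The Springer representations of $\lambda$ and $\nu$, for the trivial local systems, are labelled by the bipartitions $(a^\od,a^\ev)$ and $(b^\od,b^\ev)$; see \cite[Chapter 10]{CM}. So the sum above is the multiplicity of the Springer representation of the orbit $(\mu,\lambda)$ of the Levi subalgebra $\mathfrak{gl}_{|\mu|}\times\mathfrak{sp}_{|\lambda|}$ in the restriction of that of $\nu$. By the restriction formula \cite[Theorem 8.3]{Lus}, a nonzero multiplicity implies that a conjugate of $N$ lies in the corresponding parabolic subalgebra and projects into that orbit. This parabolic subalgebra is the stabilizer of an isotropic subspace, which gives $W$.
\end{proof}

\section{General symmetric varieties}\label{GeneralSection}
We keep the notation of Theorem \ref{ThmB}. Embed $G$ in a general linear group through the sum of a faithful representation and its twist by $\theta$, with $U$ acting by unitary matrices. The form $(W,W')\coloneqq\operatorname{Re}\operatorname{tr}(WW')$ on $\operatorname{Lie}G$ is then nondegenerate and invariant under $G$ and $\theta$. The space $\mathfrak p$ consists of Hermitian matrices and is the orthogonal complement of $\operatorname{Lie}U$.

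\begin{lemma}\label{additive}
If $\nu\in O_\mu+O_\lambda+O_{-\theta\mu}$, then $Z+\lambda-\theta Z\in O_\nu$ for some $Z\in O_\mu$.
\end{lemma}
\begin{proof}
We use the theorem of O'Shea--Sjamaar \cite[Theorem 3.1]{OS}. Let $S$ be a compact connected Hamiltonian $U$-manifold with moment map $\Psi\colon S\to\mathfrak p$. Let $\iota$ be an antisymplectic involution of $S$ which has a fixed point and satisfies $\iota(ux)=\theta(u)\iota(x)$ and $\Psi\circ\iota=-\theta\circ\Psi$. Then $\Psi(S^\iota)$ contains $\Psi(S)\cap\mathfrak a\cap\mathfrak t^+$.

Take $S=O_\mu\times O_\lambda\times O_{-\theta\mu}$, with $\Psi$ the sum and $\iota(Z,Y,Z')=(-\theta Z',-\theta Y,-\theta Z)$. We obtain $Z+Y-\theta Z=\nu$ with $Z\in O_\mu$ and $Y\in O_\lambda\cap\mathfrak p^{-\theta}$. The set $\mathfrak a\cap\mathfrak t^+$ is a chamber for the restricted roots, so an element of $U^\theta$ conjugates $Y$ into it, and hence to $\lambda$. Conjugating $Z$ by the same element proves the claim.
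\end{proof}

The next proposition is a variant of Thompson's comparison between sums and products of matrices, which was proved for groups in \cite{Kly2,AMW,KLM,EL}. We argue by differentiating a minimum, as in Danskin's theorem \cite{Dan}.

\begin{proposition}\label{multiplicative}
Under the hypothesis of Lemma \ref{additive}, for every $s\in\R$ there is $Z\in O_\mu$ such that $e^{sZ}e^{s\lambda}e^{-s\theta Z}\in Ue^{s\nu}U$.
\end{proposition}
\begin{proof}
Choose a $U$-invariant polynomial $P\ge0$ on $\mathfrak p$ which vanishes exactly on $O_\nu$. Adding $P\circ(-\theta)$ to it, we may assume that it is invariant under $-\theta$. For $y\in G$ put $Y(y)\coloneqq\frac12\log(yy^*)$, and define
\[
\Phi(s,Z)\coloneqq P\bigl(s^{-1}Y(e^{sZ}e^{s\lambda}e^{-s\theta Z})\bigr).
\]
This extends smoothly to $\R\times O_\mu$, with $\Phi(0,Z)=P(Z+\lambda-\theta Z)$. The function $\phi(s)\coloneqq\min_Z\Phi(s,Z)$ is locally Lipschitz, and $\phi(0)=0$ by Lemma \ref{additive}. We must show that $\phi$ is constant. Wherever $\phi$ is differentiable, $\phi'(s)=\partial_s\Phi(s,Z)$ for any minimizer $Z$. So it suffices to prove that $\partial_s\Phi(s,Z)=0$ when $s\ne0$ and $Z$ is a critical point of $\Phi(s,\cdot)$.

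Fix such $s$ and $Z$. Let $y=e^{sZ}e^{s\lambda}e^{-s\theta Z}$ and $f(g)=P(s^{-1}Y(g))$, and define $M\in\operatorname{Lie}G$ by
\[
\frac{d}{d\epsilon}\Big|_{\epsilon=0}f(e^{\epsilon W}y)=(W,M)\quad\text{for all }W\in\operatorname{Lie}G.
\]
Since $f$ is invariant under $U$ on both sides, $M\in\mathfrak p$. Moreover $f(\theta(g)^{-1})=f(g)$ and $\theta(y)^{-1}=y$. Thus $f(ye^{\epsilon W})=f(e^{-\epsilon\theta W}y)$, which gives
\begin{equation}\label{symmetry}
\Ad(y^{-1})M=-\theta M.
\end{equation}
We will use twice that if $R$, $M$ and $e^{R}Me^{-R}$ are all Hermitian, then $M$ commutes with $e^{2R}$, and hence with $R$.

Let $W\in\operatorname{Lie}U$ and $W'=\Ad(e^{sZ})W$. Then $\Phi(s,\Ad(e^{\epsilon W})Z)=f(e^{-\epsilon W'}ye^{\epsilon\theta W'})$, whose derivative at $\epsilon=0$ is $-2(W',M)$ by \eqref{symmetry}. As $Z$ is critical, we get $\Ad(e^{-sZ})M\in\mathfrak p$, and so $[Z,M]=0$ and $[\theta Z,\theta M]=0$. Now \eqref{symmetry} reads $\Ad(e^{-s\lambda})M=-\theta M\in\mathfrak p$. Hence $[\lambda,M]=0$ and $\theta M=-M$.

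Thus $Z$, $\lambda$ and $\theta Z$ preserve each eigenspace of $M$. On such an eigenspace we have $\operatorname{tr}Y(y)=\log\lvert\det y\rvert=s\operatorname{tr}(Z+\lambda-\theta Z)$. Multiplying by the eigenvalue and summing gives $(Y(y),M)=s(Z+\lambda-\theta Z,M)$. Finally, using $Y(e^{\epsilon Y(y)}y)=(1+\epsilon)Y(y)$ to differentiate the factor $s^{-1}$, we obtain
\[
\partial_s\Phi(s,Z)=(Z+\lambda-\theta Z,M)-s^{-1}(Y(y),M)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Clearly (2) implies (1). By \cite{KLM}, if a product of elements of $G(\CC((t)))$ of types $\alpha^1,\ldots,\alpha^m$ has type $\gamma$, then $\gamma\in\sum_jO_{\alpha^j}$. Applying this to $gx\theta(g)^{-1}$ and rescaling shows that (1) implies (3).

It remains to choose $k$ such that (3) implies (2). Let $T$ be the maximal torus with Lie algebra $\mathfrak t\otimes\CC$. Let $\Omega$ be the semialgebraic set of $(a,b,c)\in T^3$ for which
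\begin{equation}\label{equation}
(bu)\,a\,\theta(bu)^{-1}=u'cu''
\end{equation}
has a solution $(u,u',u'')\in U^3$. By semialgebraic choice \cite{vdD}, there is a semialgebraic map $\Omega\to U^3$ which selects a solution. The graphs of its real matrix coordinates are described by finitely many polynomials, say of degree at most $D$. At each point of $\Omega$, each coordinate is a root of one of these polynomials which does not specialize to zero at that point, because the fiber of the graph has empty interior. We take $k=D!$.

Assume (3). Proposition \ref{multiplicative} with $s=\log t$ shows that $(t^\lambda,t^\mu,t^\nu)\in\Omega$ for all real $t>0$. Along this curve, for small $t$, the coordinates of the selected solution are bounded semialgebraic functions which are algebraic of degree at most $D$ over $\R(t)$. By Puiseux's theorem they are convergent power series in $t^{1/k}$.

Replacing $t$ by $t^k$, we obtain a solution $u,u',u''\in G(\CC[[t]])$ of \eqref{equation} for $(a,b,c)=(t^{k\lambda},t^{k\mu},t^{k\nu})$. The torus $\exp(\mathfrak a\otimes\CC)$ lies in $X$, so $x\coloneqq u\cdot t^{k\lambda}$ is a point of $X(\CC((t)))$ of type $k\lambda$. By \eqref{equation}, $t^{k\mu}\cdot x$ has type $k\nu$.
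\end{proof}

\end{document}
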